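# Exact instanton contribution to the quark form factor at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton contribution to the high energy asymptotics of the quark form factor is calculated to first order in the instanton density and to all orders in the instanton field. The true instanton profile and the full path ordering are kept. It is proved that the cusped Wilson integral continues analytically from the Euclidean angle to the Minkowski rapidity and grows linearly there. The slope is found in closed form for any colour representation. The contour with two cusps gives the Collins–Soper kernel $-(4\pi^2\bar n\rho^4/N_c)\,\xi\tanh\xi$, where $b=2\rho\sinh\xi$. At small $b$ this is one half of the weak-field value. The gluon form factor and kernel are also obtained, and they violate Casimir scaling by explicit terms.

## I. Introduction

The quark form factor is the standard example of an amplitude suppressed by double logarithms at large momentum transfer $Q$ [1]. Its soft part is the vacuum average of a Wilson line with a cusp, and the leading asymptotics follows from the cusp anomalous dimension [2]. Long-distance physics enters through the initial value of the perturbative evolution.

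Dorokhov and Cherednikov studied this initial value in the instanton liquid model [3, 4]. Cherednikov [5] presents the result: instantons add a term $-B_I\ln Q^2$ to the exponent of the form factor. The coefficient was found in the weak-field approximation, which keeps the term quadratic in the field. No parameter controls this expansion, since the phase of a line crossing the instanton core is of order $\pi$. Higher orders were later evaluated with a Gaussian in place of the instanton profile [6].

The same problem arises for the Collins–Soper kernel [7], which is determined by a contour with two cusps. The most complete instanton calculation is that of Liu, Zahed and Zhao [8], reviewed in [9]. They solve the weak-field case. Beyond it, they add the phases of the four sides as if these commuted, and integrate numerically at real Euclidean angles. They then continue to Minkowski space by assuming the weak-field angular dependence, which fits their numerical results. Such a fit does not determine the behaviour at large imaginary angle.

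In the present work both problems are solved without these approximations. The central result is Eq. (12), which gives the large-rapidity slope as a residue and bounds the remainder. Its consequences are Eqs. (24), (28), (30) and (31).

Several ingredients are known. The continuation of instanton Wilson integrals in the angle was used in [10], and the ordered Euclidean expression for one cusp appears in [6]. Rational expressions for light-like polygons in an instanton field occur in [11]. The Sommerfeld–Watson transform and the reflection symmetry of partial waves are standard in Regge theory [12].

Section II defines the instanton average, and Section III evaluates the Wilson lines. Section IV contains the continuation and the proof of the asymptotics. The result is applied to the quark form factor in Section V, and to the Collins–Soper kernel and to gluons in Section VI.

## II. Evolution equation and the instanton average

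For a quark of mass $m_q$ the scattering angle is given by $\cosh\chi=1+Q^2/2m_q^2$, so that $\chi\simeq\ln(Q^2/m_q^2)$ at high energy. In the scheme of [5] the evolution equation reads

$$
\frac{\partial\ln F_q}{\partial\ln Q^2}=\frac{\partial\ln F_q^{pt}}{\partial\ln Q^2}+\frac{\partial\ln W_I}{\partial\ln Q^2},\tag{1}
$$

where $F_q^{pt}$ is the perturbative form factor and $W_I$ is the Wilson integral in the instanton ensemble.

We consider two Euclidean contours. The contour $C_1$ consists of two rays leaving a vertex along unit vectors $v,v'$, with

$$c=v\cdot v'=-\cos\gamma .$$

The contour $C_2$ consists of two oppositely oriented copies of $C_1$, displaced by a vector $b$ orthogonal to $v$ and $v'$. We denote the number of cusps by $p=1,2$. Minkowski space is reached at $\gamma=i\chi$.

Let $x=(x_\parallel,x_\perp)$ be the position of the vertex relative to the instanton centre, with $x_\parallel$ in the plane of $v,v'$. Put $y=x+b$, $u=|x_\parallel|$ and $w=u^2$.

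The instanton lies in an $SU(2)$ subgroup, under which a colour representation of dimension $d$ splits into multiplets of spin $j$. Let $W$ be half the trace of the ordered exponent in the doublet. The trace for spin $j$ is then the Chebyshev polynomial $P_j(W)$, where

$$
P_j\Big(1+\frac X2\Big)=\sum_{k=0}^{2j}\binom{2j+k+1}{2k+1}X^k .\tag{2}
$$

Denote by $\Lambda_j(\gamma)$ the average of $P_j(W)$ over the direction of $x_\parallel$. To first order in the density [4, 8],

$$
\ln W_I=\frac1d\int dn(\rho)\int d^2x_\perp\sum_j\omega_j,\qquad
\omega_j=\pi\int_0^\infty dw\,[\Lambda_j(\gamma)-\Lambda_j(0)] .\tag{3}
$$

The subtraction removes the self-energy of the sides. The size distribution $dn$ counts instantons and anti-instantons. They contribute equally, being related by a reflection that preserves the contour.

For $C_1$ the $x_\perp$ integral diverges logarithmically, as it does in the weak field. We restrict it to $|x_\perp|<R$, so that $1/R$ plays the role of the gluon mass $\lambda$ of [5]. For $C_2$ no cutoff is needed. Equation (3) defines the model, and no further approximation is made.

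## III. Wilson lines in the instanton field

We identify four-vectors with quaternions and $SU(2)$ with the unit quaternions. A bar denotes quaternion conjugation, and $x\cdot y=\mathrm{Re}\,x\bar y$. These operations are extended linearly to complex components. Parallel transport in the singular-gauge instanton [13] obeys

$$
dU=U\,\varphi(x^2)\,\mathrm{Im}(x\,d\bar x),\qquad \varphi=\frac1{x^2}-\frac1{x^2+\rho^2}.
$$

The field falls as $|x|^{-3}$, so the links closing the contours at infinity are trivial.

Along the ray $x+sv$ the colour direction is constant. Hence

$$
U(x,v)=\exp[\Phi\,\mathrm{Im}(x\bar v)],\qquad \Phi=\int_0^\infty ds\,\varphi\big((x+sv)^2\big).\tag{4}
$$

Different rays have different colour directions, so their ordering must be kept.

Put $t=x\cdot v$, $\beta^2=x^2-t^2$, $\sigma^2=x^2+\rho^2$ and $\hat x=x/|x|$. The first term of $\varphi$ exponentiates to $\hat x\bar v$. Using $\bar vx\bar v=2t\bar v-\bar x$ in the second, we obtain $U=\hat x\bar V$, where

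$$
V=Ax+Bv,\qquad A=\frac{\sin\beta\Psi}{\beta},\qquad B=\cos\beta\Psi-tA,\qquad
\Psi=\int_0^\infty\frac{ds}{s^2+2st+\sigma^2}.\tag{5}
$$

The functions $A$ and $B$ are even in $\beta$. They are therefore holomorphic in $z=t/\sigma$ in the plane cut along $(-\infty,-1]$.

To find their behaviour at large $z$, set $z=\cosh\eta$, $\varepsilon=\rho^2/\sigma^2$, $\mu^2=\sinh^2\eta+\varepsilon$ and $\zeta=\mu\eta/\sinh\eta$. Then

$$
\sigma A=\frac{\sinh\zeta}{\mu},\qquad
B=\frac{e^{\zeta}}2\Big(1-\frac z\mu\Big)+\frac{e^{-\zeta}}2\Big(1+\frac z\mu\Big).
$$

At large $z$ one has $e^\zeta=2z[1+O(z^{-2}\ln z)]$ and $z/\mu=1+(1-\varepsilon)/2z^2+O(z^{-4})$. It follows that $\sigma A-1$ and $zB-\varepsilon/2$ are $O(z^{-2}\ln z)$.

The functions $\sigma A-1$ and $B$ are entire in $\varepsilon$ and vanish at $\varepsilon=0$. The Schwarz lemma then gives

$$
|\sigma A-1|+|B|+\Big|zB-\frac\varepsilon2\Big|\le\frac{\mathrm{const}\,|\varepsilon|}{1+|z|}.\tag{6}
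$$

This holds for $|\varepsilon|\le2$ and for $z$ in the cut plane outside a fixed neighbourhood of $-1$.

The factors $\hat x$ and $\hat y$ cancel in the trace. For both contours

$$
W=S(v)\cdot S(v'),\qquad S=V(x,v)\ \ (p=1),\qquad S=\bar V(x,v)V(y,v)\ \ (p=2).\tag{7}
$$

Below, a prime means evaluation at $t'=x\cdot v'$. For one cusp,

$$
W=x^2AA'+At'B'+tBA'+cBB'.\tag{8}
$$

For two cusps, $S=s_0+s_1\bar xy+s_2\bar xv+s_3\bar vy$, with $s_0=B_xB_y$, $s_1=A_xA_y$, $s_2=A_xB_y$ and $s_3=B_xA_y$. We use

$$\mathrm{Re}(\bar xv\bar yv')=2tt'-c\,x\cdot y+\Omega,\qquad \Omega=\pm(x_\perp\times b)\sin\gamma ,$$

where the sign depends on the orientation and will not matter. This gives

$$
\begin{aligned}
W={}&x^2y^2s_1s_1'+s_1t'(x^2s_2'+y^2s_3')+s_1't(x^2s_2+y^2s_3)+2tt'(s_2s_3'+s_3s_2')\\
&+s_0\,\mathrm{Re}\,S'+s_0'\,\mathrm{Re}\,S-s_0s_0'\\
&+c\,[x^2s_2s_2'+y^2s_3s_3'-(x\cdot y)(s_2s_3'+s_3s_2')]+\Omega\,(s_2s_3'-s_3s_2'),
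\end{aligned}\tag{9}
$$

with $\mathrm{Re}\,S=s_0+s_1\,x\cdot y+t(s_2+s_3)$.

By (6), $A\to1/\sigma$ and $tB\to\rho^2/2\sigma$ as $t\to\infty$. In this limit the terms of (8) and (9) free of $c$ and $\Omega$ sum to 1. Since $ts_2$ and $ts_3$ have the same limit, $\Omega$ drops out at order $1/tt'$. Thus

$$
W\ \to\ 1+\frac{c}{tt'}\,\frac{wX_p}{4},\tag{10}
$$

$$
X_1=\frac{\rho^4}{w\,(w+x_\perp^2+\rho^2)},\qquad X_2=\frac{b^2X_1}{w+y_\perp^2+\rho^2}.\tag{11}
$$

The limit (10) cannot simply be integrated over $x$, because it has poles at $t=0$ and $t'=0$. The next Section determines its relation to the asymptotics.

## IV. Analytical continuation and the large-rapidity limit

Put $\ell^2=x_\perp^2+\rho^2$ and fix a small $\delta>0$. The sign $\lesssim$ denotes an inequality up to a constant depending only on $j$, $\delta$ and an upper bound for $|b|/\rho$. In particular, $\ell^2$ and $y_\perp^2+\rho^2$ are comparable.

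We prove that $\omega_j$ is holomorphic for $|\mathrm{Re}\,\gamma|<\pi$, and that for $\mathrm{Re}\,\chi\ge0$, $|\mathrm{Im}\,\chi|\le\pi-5\delta$,

$$
\boxed{\ \omega_j=-\pi\chi\ \operatorname*{Res}_{w=0}P_j\Big(1+\frac{X_p}{2}\Big)+\omega_j^0+\Delta_j(\chi)\ }\tag{12}
$$

where $\omega_j^0$ does not depend on $\chi$ and

$$
|\omega_j^0|+e^{\mathrm{Re}\,\chi/2}|\Delta_j(\chi)|\lesssim\rho^2(\rho/\ell)^{p+1}.\tag{13}
$$

We split the $w$ integral at $w_0=\frac12a^2\sin\delta$. Here $a=\kappa\ell$, and the small constant $\kappa$ is fixed in Subsection C.

### A. Continuation in the angle

Instead of rotating $x_\parallel$, we keep it along the first axis and rotate the rays. Let $v(\alpha)=(\cos\alpha,\sin\alpha,0,0)$, so that $t=u\cos\alpha$. Define

$$S^0=\frac x\sigma\quad(p=1),\qquad S^0=\frac{\bar xy+\rho^2}{\sigma_x\sigma_y}\quad(p=2).$$

Let $D_j$ be the spin-$j$ representation, regarded as a polynomial map. Put $Y=D_j(S)-D_j(S^0)$ and $\bar Y=D_j(\bar S)-D_j(\bar S^0)$. These matrices vanish at $\rho=0$, and for $p=2$ they also vanish at $b=0$.

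The average of a function of one ray does not depend on $\gamma$. Up to terms that cancel in (3), therefore,

$$
\Lambda_j(\gamma)=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\ \mathrm{tr}\,Y(\alpha)\,\bar Y(\alpha+\pi-\gamma).\tag{14}
$$

This function is even in $\gamma$, since the trace is unchanged when the rays are exchanged.

Because $u<\sigma_x,\sigma_y$, both factors are holomorphic near the real axis and in the strip where the real part of their argument lies in $(-\pi,\pi)$. Both are $2\pi$-periodic.

For complex $\gamma$ we integrate along the polygon $\Gamma$ with vertices

$$
-\pi,\quad\alpha_-,\quad\alpha_-+i\,\mathrm{Im}\,\gamma,\quad\alpha_++i\,\mathrm{Im}\,\gamma,\quad\alpha_+,\quad\pi,\qquad\alpha_\pm=\tfrac12(\mathrm{Re}\,\gamma\pm\pi).
$$

Suppose $|\mathrm{Re}\,\gamma|\le\pi-5\delta$. On $\Gamma$ each argument in (14) is then either real or has its real part in $[-\pi+\delta,\pi-\delta]$ modulo $2\pi$. Since $\delta$ is arbitrary, this continues $\Lambda_j$ to the strip $|\mathrm{Re}\,\gamma|<\pi$.

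### B. The region $w>w_0$

Here $u$ and $\sigma$ are comparable. Put $\varepsilon_p=(\rho/\sigma)^{p+1}$. For $|\mathrm{Re}\,\alpha|\le\pi-\delta$ and $\pm\mathrm{Im}\,\alpha\ge0$ there are constant matrices $Y_\pm$ such that

$$
|Y_\pm|\lesssim\varepsilon_p,\qquad|Y(\alpha)-Y_\pm|\lesssim\varepsilon_p\,e^{-|\mathrm{Im}\,\alpha|}.\tag{15}
$$

With the factor $\rho^2/\sigma^2$ in place of $\varepsilon_p$, this follows from (6). Indeed, $1+|z|$ is comparable to $e^{|\mathrm{Im}\,\alpha|}$, and $v/z=(\sigma/u)(1,\tan\alpha,0,0)$ approaches its limits exponentially.

For $p=2$ and $\sigma\gg\rho$, the same estimate holds for complex $b$ up to a small multiple of $\sigma$. Since $Y$ vanishes at $b=0$, the Schwarz lemma supplies the extra factor $|b|/\sigma\lesssim\rho/\sigma$. For $\sigma\lesssim\rho$ that factor is absorbed in the constant.

For real $\alpha$ we use unitarity. Extending the integral in (4) to the whole line gives

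$$
|U-1|\le\beta\Phi\le\pi\Big(1-\frac{\beta}{\sqrt{\beta^2+\rho^2}}\Big)\le\frac{\pi\rho^2}{\ell^2+w\sin^2\alpha}.
$$

Together with $|\hat x-x/\sigma|\le\varepsilon$, this yields

$$
\int_{-\pi}^{\pi}|Y|\,d\alpha\lesssim\frac{\rho^2}{\ell\sigma}.\tag{16}
$$

The estimates (15) and (16) hold for $\bar Y$ as well.

Now write $Y=Y_++(Y-Y_+)$ and $\bar Y=\bar Y_-+(\bar Y-\bar Y_-)$ in (14). In a term with a constant factor, the contour can be moved so that the argument of the other factor is real. Such terms are independent of $\gamma$ and are $\lesssim\varepsilon_p\rho^2/\ell\sigma$.

It remains to estimate the product of the two differences. On $\Gamma$ the moduli of the imaginary parts of the two arguments add up to $\mathrm{Re}\,\chi$. We use (15) for both factors on the vertical sides, and (15) with (16) on the horizontal sides. The integral is then

$$\lesssim(1+\mathrm{Re}\,\chi)\,e^{-\mathrm{Re}\,\chi}\,\frac{\varepsilon_p\rho^2}{\ell\sigma}.$$

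Finally,

$$
\int_{w_0}^\infty dw\,\frac{\varepsilon_p\rho^2}{\ell\sigma}\lesssim\rho^2(\rho/\ell)^{p+1}.
$$

The $w$ integral thus converges locally uniformly in $\gamma$, which proves that $\omega_j$ is holomorphic. This region contributes only to $\omega_j^0$ and $\Delta_j$, within the bound (13).

### C. The region $w<w_0$

Let $\mathcal T=\{|t|\le a\}\cup\{|\arg t|\le\pi-\delta\}$. We say that $f(t,w)$ has *order* $m$ if it is holomorphic and bounded for $t\in\mathcal T$, $|w|\le2w_0$, and if uniformly in $w$

$$t^mf=f_\infty(w)+O(1/t).$$

Orders add under multiplication. Choose $\kappa$ so small that both $\sigma_x$ and $\sigma_y$ satisfy $|\sigma|\ge2a$, $|\arg\sigma|\le\delta/2$ and $|\varepsilon|\le2$ for these $w$. By (6), $A$ and $tB$ have order 0, while $B$ has order 1.

Put $E=e^\chi=e^{-i\gamma}$. In (8) and (9), the quantities $c$ and $\Omega$ multiply functions of order 1 in both $t$ and $t'$. Consequently $P_j(W)$ is a finite sum of terms

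$$(-E)^{m'}f(t,w)\,g(t',w),$$

where $f$ and $g$ have the same order $m\ge|m'|$. Let $J$ be the angular average of $fg$, integrated over $0<w<w_0$. We shall show that

$$
(-E)^mJ=-\chi\operatorname*{Res}_{w=0}\Big[\Big(\frac4w\Big)^mf_\infty g_\infty\Big]+\mathrm{const}+O(|E|^{-1/2}).\tag{17}
$$

*Partial waves.* Expand $f(-u\cos\alpha,w)=\sum_nf_ne^{in\alpha}$, so that $f_{-n}=f_n$, and expand $g$ in the same way. For real $\gamma$,

$$
J=\sum_{n=-\infty}^{\infty}(-E)^nH_n,\qquad H_n=\int_0^{w_0}dw\,f_ng_n .
$$

Set $t(\tau)=-\frac12(\tau+w/\tau)$. Let $\mathcal C$ be the boundary of the region $\{|\tau|\ge a,\ |\arg\tau|\le2\delta\}$, crossing the real axis upwards. Since $|w|\le a^2\sin\delta$, we have $t(\tau)\in\mathcal T$ on $\mathcal C$. For $0<w\le w_0$ this also holds between $\mathcal C$ and the circle $|\tau|=u$. Define

$$
\hat f(\nu,w)=\int_{\mathcal C}\frac{d\tau}{2\pi i}\,\tau^{-\nu-1}\Big[f(t(\tau),w)-\Big(-\frac2\tau\Big)^mf_\infty(w)\Big].\tag{18}
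$$

The bracket is $O(\tau^{-m-1})$. Hence $\hat f$ is holomorphic for $\mathrm{Re}\,\nu>-m-1$ and $|w|<2w_0$. For $\mathrm{Re}\,\nu\ge-m-\frac12$ it is bounded by a constant times $a^{-\mathrm{Re}\,\nu}e^{2\delta|\mathrm{Im}\,\nu|}$.

At an integer $n\ge-m$, the contour can be closed at infinity and shrunk to $|\tau|=u$. This gives

$$\hat f(n,w)=u^{-n}f_n-(-2)^mf_\infty\,\delta_{n,-m}.$$

The symmetry $f_{-n}=f_n$ therefore becomes

$$
\hat f(-n,w)=w^n\hat f(n,w)-(-2)^mf_\infty(w)\,\delta_{nm},\qquad1\le n\le m.\tag{19}
$$

*The Sommerfeld–Watson integral.* The function $H(\nu)=\int_0^{w_0}dw\,w^\nu\hat f\hat g$ equals $H_n$ at the positive integers. If $m\ge1$ it does so at $n=0$ as well. Since $w_0<a^2$, summing residues shows that for real $\gamma$

$$
J=\sum_{n\ge0}(-E)^{-n}H_n+\frac i2\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\nu}{\sin\pi\nu}\,E^\nu H(\nu).\tag{20}
$$

The right side converges for $|E|\ge1$ and $|\arg E|\le\pi-5\delta$. It gives the continuation of $J$ to this domain.

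Expand $\hat f\hat g=\sum_kh_k(\nu)w^k$. Then

$$
H(\nu)=\sum_{k\ge0}\frac{h_k(\nu)\,w_0^{\nu+k+1}}{\nu+k+1}\tag{21}
$$

is meromorphic for $\mathrm{Re}\,\nu>-m-1$. It grows no faster than $e^{4\delta|\mathrm{Im}\,\nu|}$ in the imaginary direction. We may thus move the contour in (20) to $\mathrm{Re}\,\nu=-m-\frac12$. Each pole crossed contributes $-\pi\operatorname{Res}[E^\nu H/\sin\pi\nu]$.

*The poles at $\nu=-n$ with $0\le n<m$.* For $n\ge1$, Eq. (19) shows that the Taylor coefficients of $\hat f$ and $\hat g$ of degree less than $n$ vanish at $\nu=-n$. Hence $h_{n-1}$ has a zero of at least second order there. The term $k=n-1$ of (21) then vanishes at this point, $H$ is regular, and (19) gives

$$
H(-n)=\int_0^{w_0}dw\,w^{n}\hat f(n,w)\,\hat g(n,w)=H_n .
$$

The equality $H(0)=H_0$ was noted above. So the pole of $1/\sin\pi\nu$ contributes $-(-E)^{-n}H_n$, and cancels the corresponding term of the sum in (20).

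*The pole at $\nu=-m$.* For $m\ge1$, Eq. (19) shows that $H$ has at most a simple pole here, with residue

$$
h_{m-1}(-m)=\operatorname*{Res}_{w=0}\big[(4/w)^mf_\infty g_\infty\big].
$$

For $m=0$, $H$ is regular and the right side is zero. The contribution to $J$ is $-(-E)^{-m}$ times the sum of a constant and $\chi$ times this residue.

The shifted integral is $O(|E|^{-m-1/2})$. The remaining terms of the sum in (20) equal $(-E)^{-m}H_m+O(|E|^{-m-1})$. This proves (17).

By (17), the terms of $P_j(W)$ with $m'<m$ contribute only to the remainder. In the terms with $m'=m$, one replaces $-E$ by $4/w$ and $f,g$ by $f_\infty,g_\infty$. This rule respects products. Since $c\simeq-E/2$, it amounts to setting $c/tt'=2/w$ in (10), which gives $W=1+X_p/2$. We obtain the linear term of (12).

### D. Uniformity in the transverse position

For $|x_\perp|\lesssim\rho$ the estimates of Subsection C are uniform, and (13) follows on dimensional grounds.

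For $|x_\perp|\gg\rho$, hold $x_\perp$ and $a$ fixed. Let $\rho^2/x_\perp^2$ and $b/|x_\perp|$ range over a small complex polydisc. The slope, the constant and $e^{\chi/2}$ times the remainder found in Subsection C are holomorphic there and $\lesssim x_\perp^2$.

By (14), the subtracted integral over $w<w_0$ is divisible by $\rho^4$. For $p=2$ it also vanishes at $b=0$. The decomposition into a linear term, a constant and a decaying term is unique, so each of the three has these properties. The Schwarz lemma bounds the constant and the rescaled remainder by

$$x_\perp^2\,(\rho^2/x_\perp^2)^2\,(|b|/|x_\perp|)^{p-1}\lesssim\rho^2(\rho/\ell)^{p+1}.$$

This completes the proof of (12) and (13).

## V. Large-$Q^2$ behaviour of the quark form factor

The quark representation contains one doublet, for which $P_{1/2}=2+X_1$. Equation (12) gives

$$
\omega_{1/2}=-\frac{\pi\rho^4}{x_\perp^2+\rho^2}\,\chi+\omega^0_{1/2}+\Delta_{1/2}.\tag{22}
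$$

The bound (13) has the same dependence on $x_\perp$ and $\rho$ as this slope. We may therefore integrate over $x_\perp$ and over any size distribution for which the slope is finite. The remainder is holomorphic and decays in a strip, so its derivative decays as well. Equation (1) now yields

$$
F_q(Q^2)=\mathrm{const}\cdot F_q^{pt}(Q^2)\,\Big(\frac{Q^2}{m_q^2}\Big)^{-B_q}\big[1+O(m_q/Q)\big],\tag{23}
$$

$$
\boxed{\ B_q=\frac{\pi^2}{N_c}\int dn(\rho)\,\rho^4\ln\Big(1+\frac{R^2}{\rho^2}\Big)\ }\tag{24}
$$

Thus no order in the instanton field produces a higher power of $\ln Q^2$ in the exponent.

To compare with the weak field, note that the $\gamma$-dependent quadratic term of $W$ is $(x^2c-tt')\Phi\Phi'$. For $x_\perp\neq0$ the function $\Phi$ has order 1, with $\Phi_\infty=\frac12\ln(1+\rho^2/x^2)$. By (17), the weak-field approximation replaces $\rho^4/(x_\perp^2+\rho^2)$ in (22) by $x_\perp^2\ln^2(1+\rho^2/x_\perp^2)$.

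The difference falls as $x_\perp^{-6}$, so its integral is insensitive to the cutoff. With $s=x_\perp^2/\rho^2$, one integration by parts gives

$$
\int_0^\infty ds\Big[\frac1{1+s}-s\ln^2\Big(1+\frac1s\Big)\Big]=\frac{\pi^2}6-\frac32 .
$$

For $R\gg\rho$ all the higher orders therefore sum to

$$
B_q-B_q^{weak}=\Big(\frac{\pi^2}6-\frac32\Big)\frac{\pi^2}{N_c}\int dn(\rho)\,\rho^4 .\tag{25}
$$

Reference [5] uses the distribution $dn\propto\rho^{\beta_0-5}e^{-2\pi\sigma_s\rho^2}d\rho$, where $\sigma_s$ is the string tension. In terms of the density $\bar n$ and the mean size $\bar\rho$, Eq. (24) becomes

$$
B_q=\frac2{N_c}K\pi^2\bar n\bar\rho^4\Big[\ln(2\pi\sigma_sR^2)-\psi\Big(\frac{\beta_0}2\Big)+O\Big(\frac1{\sigma_sR^2}\Big)\Big],\quad
K=\frac{\Gamma(\frac{\beta_0}2)\,\Gamma(\frac{\beta_0}2-2)^3}{2\,\Gamma(\frac{\beta_0}2-\frac32)^4},\tag{26}
$$

where $\psi$ is the digamma function. The infrared logarithm agrees with the value $K\pi^2\bar n\bar\rho^4\ln(2\pi\sigma_s/\lambda^2)$ of [5], apart from the embedding factor $2/N_c$, which was included later in [6].

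## VI. The Collins–Soper kernel and the gluon case

For the contour $C_2$ the bound (13) falls as $\ell^{-3}$ and is integrable over the whole transverse plane. In this part we take the instanton sizes to be bounded away from zero, as in the model with a fixed size. Then

$$\ln W_I=K(b)\,\chi+\mathrm{const}+O(e^{-\chi/2}),$$

and $K(b)$ is the instanton part of the Collins–Soper kernel in the normalization of [8].

Put $\hat b=|b|/\rho=2\sinh\xi$ and $\bar\lambda=1-\lambda$. The residue of $X_2^k$ is a $(k-1)$-fold derivative in $w$. Combining the denominators with a Feynman parameter $\lambda$, we find $\int d^2x_\perp\operatorname{Res}X_2^k=\pi\rho^4I_k$. For an arbitrary representation this gives

$$
\begin{aligned}
K(b)&=-\frac{\pi^2}{d}\int dn\,\rho^4\sum_j\sum_{k=1}^{2j}\binom{2j+k+1}{2k+1}I_k,\\
I_k&=(-1)^{k-1}\frac{(3k-3)!}{[(k-1)!]^3}\,\hat b^{2k}\int_0^1\frac{(\lambda\bar\lambda)^{k-1}\,d\lambda}{(1+\lambda\bar\lambda\hat b^2)^{3k-2}} .
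\end{aligned}\tag{27}
$$

The substitution $(2\lambda-1)\tanh\xi=\tanh\eta$ makes these integrals elementary. In particular $I_1=4\xi\tanh\xi$, so for quarks

$$
\boxed{\ K_q(b)=-\frac{4\pi^2}{N_c}\int dn(\rho)\,\rho^4\,\frac{|b|}{\sqrt{b^2+4\rho^2}}\,\operatorname{arsinh}\frac{|b|}{2\rho}\ }\tag{28}
$$

For a fixed size, the weak-field kernel of [8] has $\xi\tanh\xi$ replaced by

$$
\int_0^\infty\frac{dk}k\,\mathcal F^2(k)\,[1-J_0(k\hat b)],\qquad\mathcal F=\frac4{k^2}-2K_2(k),
$$

where $J_0$ and $K_2$ are Bessel functions. At large $\hat b$ both expressions grow as $\ln\hat b$ with the same coefficient. This checks the sign and the normalization of (12).

At small $\hat b$ they differ. The function $\pi\mathcal F$ is the two-dimensional Fourier transform of $\ln(1+1/x^2)-1/(1+x^2)$. Parseval's identity gives

$$
\int_0^\infty k\mathcal F^2dk=2\int_0^\infty ds\Big[\ln\Big(1+\frac1s\Big)-\frac1{1+s}\Big]^2=2 .
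$$

The weak-field expression thus starts as $\hat b^2/2$, whereas $\xi\tanh\xi\simeq\hat b^2/4$. The exact leading power correction,

$$
K_q\simeq-\frac{\pi^2}{N_c}\,\bar n\rho^2\,b^2 ,\tag{29}
$$

is one half of the weak-field one.

One can also compare with the unordered all-order calculation, using the parameters $\rho=0.343$ fm and $\bar n=7.46$ fm$^{-4}$ of [8]:

| $b/\rho$ | 0.2 | 2.9 | 5.9 |
|---|---|---|---|
| Eq. (28) | $-0.013$ | $-1.305$ | $-2.320$ |
| Table I of [8] | $-0.022$ | $-1.340$ | $-2.273$ |

The adjoint representation contains one triplet, $2(N_c-2)$ doublets, and singlets. Hence $\sum_jP_j=\mathrm{const}+2N_cX_p+X_p^2$. The linear term obeys Casimir scaling, and the quadratic term violates it.

For one cusp $\operatorname{Res}X_1^2=-2\rho^8/\ell^6$, and the exponent of the gluon form factor is

$$
B_g=\frac{C_A}{C_F}B_q-\frac{\pi^2}{N_c^2-1}\int dn\,\rho^4\Big[1-\Big(1+\frac{R^2}{\rho^2}\Big)^{-2}\Big].\tag{30}
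$$

For two cusps put $G=-I_2$ and $T=\tanh\xi$. Then

$$
\begin{aligned}
K_g&=\frac{C_A}{C_F}K_q+\frac{\pi^2}{N_c^2-1}\int dn\,\rho^4\,G,\\
G&=\frac T2\Big[3\xi(1-T^2)^2(1+5T^2)-3T+22T^3-15T^5\Big].
\end{aligned}\tag{31}
$$

By (27), $G$ is positive for $b\ne0$. It starts as $\hat b^4$ and tends to 2 at large $\hat b$. For a fixed size,

$$\frac{K_g}{K_q}=\frac{C_A}{C_F}\Big[1-\frac{G}{8N_c\,\xi\tanh\xi}\Big].$$

The ratio always lies below the Casimir value. For $N_c=3$ and $\xi=1$, that is $|b|\approx2.35\rho$, the deficit is about 12%.

Instantons are known to violate Casimir scaling of the static potential [14]. Equation (31) is the corresponding statement for the rapidity evolution. It may be compared with lattice determinations of the gluon kernel, which have recently begun [15].

## VII. Conclusion

The instanton contribution to the cusped Wilson integral has been continued to Minkowski space, and its growth with the rapidity has been found to all orders in the field. For the quark form factor the result is the exponent (24). It confirms the single-logarithmic form obtained in [5] and sums all corrections to its coefficient into the constant (25). For the Collins–Soper kernel the numerical extrapolation is replaced by the closed formula (28), and the weak-field power correction is halved. The gluon results (30) and (31) contain terms with no weak-field counterpart.

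The results are exact within the model (3), that is, for classical instantons at first order in the density. Interactions between instantons and quantum fluctuations around them are not included. In particular, screening of the instanton tail could modify the logarithms in $R$ and at large $b$. The constant $\omega_j^0$ has been bounded but not evaluated. The time-like form factor lies on the boundary $|\mathrm{Im}\,\chi|=\pi$ of the domain considered and is not covered by the proof.
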